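\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tcolorbox}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calI}{\mathcal{I}}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\lca}{LCA}
\DeclareMathOperator{\Inf}{Inf}

\title{A Short Proof that Phylogenetic CSPs\\ are Approximation Resistant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A phylogenetic constraint satisfaction problem (CSP) asks for a tree whose leaves are given variables and which agrees with many local constraints. The basic example is Triplet Reconstruction, where each constraint names the closest pair among three variables. \citet{CM23} proved that, under the Unique Games Conjecture, no polynomial-time algorithm beats the best biased random assignment on any phylogenetic CSP. Their proof goes through ordering CSPs and adapts the hardness proof of \citet*{GHMRC11}.

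We give a short proof of the full theorem by a single reduction from Unique Games. The key observation is that, when all arguments of a phylogenetic payoff function but one are fixed, the payoff is a step function of the position of the remaining leaf, with few steps. It is therefore enough to follow the probabilities of intervals of leaves, which we do with a martingale. Beyond elementary probability and Parseval's identity, the only result we use is Bonami's fourth moment inequality. The approximation resistance of ordering CSPs follows as a special case.
\end{abstract}

\section{Introduction}

Hierarchies often have to be assembled from local information. A biologist may know how a few species at a time are related and want one evolutionary tree for all of them. The same task appears in hierarchical clustering and in databases~\citep*{ASSU81}. Local observations may contradict each other, so one looks for a tree that agrees with as many as possible. Problems of this kind are called \emph{phylogenetic CSPs}.

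The simplest algorithm for such a problem ignores the constraints and outputs a random tree. \citet{CM23} showed that this algorithm is optimal under the Unique Games Conjecture of \citet{Khot02}, provided that the random tree is given the right bias.

\subsection{Our Contributions}

We give a new proof of their result. Both theorems below are due to \citet{CM23}; our contribution is the simpler argument.

\paragraph{Result I: Triplet Reconstruction.}
A rooted binary tree satisfies the triplet $ab|c$ if $c$ is not a descendant of the lowest common ancestor of $a$ and $b$. Every tree satisfies exactly one of $ab|c$, $ac|b$ and $bc|a$, so a random tree satisfies a third of the triplets in expectation.

\begin{tcolorbox}
\begin{theorem}\label{thm:triplets}
Let $\delta>0$. Given a weighted set of triplets, it is UG-hard to decide whether some tree satisfies a $1-\delta$ fraction of the weight or every tree satisfies at most a $\frac13+\delta$ fraction.
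\end{theorem}
\end{tcolorbox}

\paragraph{Result II: General CSPs over Trees.}
In general, a constraint on $k$ leaves earns a payoff $f\in[0,1]$ that depends on the shape of the ordered tree they span. Let $\alpha(f)$ be the supremum of the expected payoffs of biased random assignments. Sections~\ref{sec:prelim} and~\ref{sec:biased} give the definitions.

\begin{tcolorbox}
\begin{theorem}[Main Theorem]\label{thm:main}
Every phylogenetic CSP is approximation resistant. That is, for every phylogenetic payoff function $f$ and every $\delta>0$, it is UG-hard to decide whether an instance $\calI$ has $\opt(\calI)\ge1-\delta$ or $\opt(\calI)\le\alpha(f)+\delta$.
\end{theorem}
\end{tcolorbox}

The original paper also treats CSPs with several payoff functions and trees of higher arity. We cover both in Section~\ref{sec:general}.

\paragraph{On the Unique Games Conjecture.}
A recent preprint of \citet{OpenAI26} presents a proof of the conjecture. We do not use it. Combined with it, ``UG-hard'' becomes ``NP-hard'' in both theorems.

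\section{Technical Contributions and Challenges}

The closest work, and the only earlier proof of Theorem~\ref{thm:main} that we know, is that of \citet{CM23}. They first show that a multiscale gap instance has no good solution whose leaves follow a given random order. For this they compress every tree to a colored \emph{coarse solution}, bound the value of coarse solutions by an entropy argument, and control the compression error by a concentration inequality for permutations. The gap instance then defines an auxiliary ordering CSP of large arity. Finally, they modify the dictatorship test of \citet{GHMRC11} for that CSP and appeal to its analysis, which rests on the semidefinite programming framework of \citet{Rag08} and on the invariance principle.

We need no coarse trees, random orders, auxiliary CSP or semidefinite program, and we assume no hardness result other than that of Unique Games. Three steps take their place.

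\medskip
\noindent\textbf{Payoffs See Only Intervals:} The topology of a large tree is hard to summarize for all $k$-tuples at once. We change one leaf at a time. Relative to $k-1$ fixed leaves, the last leaf can attach in fewer than $5k$ ways, and each way corresponds to an interval of consecutive leaves. So the expected payoff of independent random leaves hardly changes if the probability of every interval hardly changes (Lemma~\ref{lem:intervals}). This is the main new step.

\medskip
\noindent\textbf{One Martingale Gives the Bias:} Our $k$ queries share a prefix, are correlated in one random block, and are independent afterwards. As the blocks of a query are revealed, the distribution of its leaf is a martingale, and a typical step of it is short (Lemma~\ref{lem:martingale}). Hence the $k$ leaves behave like independent samples from one distribution, determined by the shared prefix. This is a biased random assignment.

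\medskip
\noindent\textbf{A Fourth Moment Suffices:} The martingale argument fails if the distribution concentrates on ever smaller intervals, which is what happens for the intended solution. When influences are small, a single fourth moment estimate rules this out (Claim~\ref{clm:fourth}).

\medskip
Several ingredients are borrowed, although we prove the versions we need.
\begin{itemize}
\item Branching at a random scale comes from the gap instances of \citet*{CMM07} and \citet{GHMRC11}. Our estimate~\eqref{eq:steps} is a form of Lemma~11.3 of the latter paper.
\item Lemma~\ref{lem:gadget} is a pared-down version of the coupling construction of \citet[Section~7]{CM23}.
\item Measuring influences through intervals, and decoding them from short lists (Lemma~\ref{lem:decode}), follows \citet*{GMR08} and \citet{GHMRC11}. The composition with Unique Games is that of \citet*{KKMO07}.
\item Claim~\ref{clm:fourth} is an easy case of the replacement method of \citet*{MOO10}. \citet*{KLLM19} prove stronger fourth moment bounds by this method.
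\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Trees and Patterns.}
Until Section~\ref{sec:arity}, trees are finite, rooted, ordered and binary. A node counts as lying below itself. An \emph{interval} is a set of leaves that are consecutive from left to right. The \emph{pattern} of distinct leaves $l_1,\dots,l_k$ is the tree formed by the lowest common ancestors $\lca(l_i,l_j)$, where $i=j$ is allowed. It inherits ancestry and left-to-right order, its leaf $l_i$ is labeled $i$, and it has $2k-1$ nodes.

We identify binary strings of a given length with the leaves of a complete binary tree. The pattern of $k$ distinct strings does not change if we prepend a common prefix and append arbitrary suffixes.

\medskip
\noindent\textbf{Phylogenetic CSPs.}
A \emph{phylogenetic payoff function} of arity $k\ge2$ gives distinct leaves a value $f(l_1,\dots,l_k)\in[0,1]$ that depends only on their pattern. As in \citet{CM23}, the maximum of $f$ is $1$. An instance $\calI$ is a set of variables with a probability distribution on $k$-tuples of distinct variables, the \emph{constraints}. A solution is a tree together with an injective map $\varphi$ from the variables to its leaves. Its value is the expected payoff of a random constraint, and $\opt(\calI)$ is the largest value. Problems on unordered or unrooted trees are the special cases in which $f$ ignores the order or the root.

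We set $f=0$ on tuples with a repeated leaf. For distributions $\nu_1,\dots,\nu_k$ on the leaves of a tree, $f(\nu_1,\dots,\nu_k)$ denotes the expected payoff of independent leaves $l_j\sim\nu_j$. We compare distributions by
\[
\dist(\nu,\nu')=\max_{\text{intervals }I}|\nu(I)-\nu'(I)|.
\]

\noindent\textbf{Unique Games.}
A unique game consists of a bipartite graph with sides $U$ and $V$, a probability distribution on its edges, and a permutation $\pi_e$ of $[R]=\{1,\dots,R\}$ for each edge $e$. A labeling $\lambda:U\cup V\to[R]$ satisfies $e=(u,v)$ if $\pi_e(\lambda(u))=\lambda(v)$. The value of the game is the largest probability with which a labeling satisfies a random edge. A \emph{random $u$} is the endpoint in $U$ of a random edge, and a \emph{random edge at $u$} is a random edge conditioned on having that endpoint.

The Unique Games Conjecture states that for every $\gamma>0$ there is an $R$ for which it is NP-hard to tell games of value at least $1-\gamma$ from games of value at most $\gamma$. We may assume $R\ge1/\gamma$, because a random labeling has expected value $1/R$. \emph{UG-hard} means NP-hard under this conjecture.

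\medskip
\noindent\textbf{Noise and Influences.}
Let $x\in\{0,1\}^{R\times n}$ be a uniformly random matrix with rows $x_1,\dots,x_R$. We write $\pi x$ for the matrix obtained by moving each row $i$ to position $\pi(i)$. Every real function of $x$ has a Fourier expansion $g=\sum_S\hat g(S)\chi_S$, where $S$ ranges over sets of entries and $\chi_S(x)=\prod_{(i,a)\in S}(-1)^{x_{ia}}$. The \emph{degree} of $S$ is the number of \emph{rows} that it meets.

Given $\eps$, a \emph{noisy copy} $\tilde x$ of $x$ is obtained by replacing each row, independently with probability $\eps$, by a uniformly random row. The operator $Ng(x)=\E[g(\tilde x)\mid x]$ multiplies $\hat g(S)$ by $(1-\eps)^{\deg S}$. Given $D$, the (low-degree) \emph{influence} of row $i$ is
\[
\Inf_i(g)=\sum_{S\text{ meets row }i,\ \deg S\le D}\hat g(S)^2 .
\]
The map $g\mapsto\sqrt{\Inf_i(g)}$ is a seminorm, so $\Inf_i$ is convex. By Parseval's identity, $\Inf_i(g)\le\E g^2$ and $\sum_i\Inf_i(g)\le D\,\E g^2$. We quote one classical inequality.

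\begin{lemma}[\citealp{Bonami70}; see \citealp{ODonnell14}, Section~9.1]\label{lem:bonami}
A multilinear polynomial $p$ of degree at most $s$ in independent uniform $\pm1$ variables satisfies $\E p^4\le9^s(\E p^2)^2$.
\end{lemma}

\section{Biased Random Assignment}\label{sec:biased}

We use the definition of \citet{CM23}. Let $\rho$ be an absolutely continuous probability measure on $[0,1]$. Each variable independently draws a point from $\rho$ and walks down from the root, following the binary digits of its point, until it is separated from all other variables. Every constraint then has the same expected payoff $\alpha_\rho(f)$, and we let $\alpha(f)=\sup_\rho\alpha_\rho(f)$. Thus the threshold in Theorem~\ref{thm:main} is the best possible.

\begin{claim}\label{clm:iid}
For every distribution $\nu$ on the leaves of a tree, $f(\nu,\dots,\nu)\le\alpha(f)$.
\end{claim}
\begin{proof}
The paths from the root to the leaves name disjoint dyadic subintervals of $[0,1]$. Let $\rho$ spread mass $\nu(l)$ uniformly over the subinterval of $l$. If $k$ points fall in the subintervals of distinct leaves, they receive the pattern of these leaves. All other outcomes contribute $0$ to $f(\nu,\dots,\nu)$. Hence $f(\nu,\dots,\nu)\le\alpha_\rho(f)$.
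\end{proof}

The assignment treats the variables symmetrically, so $\alpha(f)=\frac13$ for triplets, and Theorem~\ref{thm:triplets} follows from Theorem~\ref{thm:main}. The same holds for the three unrooted quartets $ab|cd$, $ac|bd$, $ad|bc$. If $f$ depends only on the left-to-right order, then $\alpha(f)$ is the payoff of a uniformly random order, and we recover the approximation resistance of ordering CSPs.

\section{The Reduction and Proof of the Main Theorem}\label{sec:reduction}

In this section, we describe the reduction and derive Theorem~\ref{thm:main} from four lemmas. Section~\ref{sec:proofs} proves the lemmas.

Fix $f$ and a small $\eps>0$ such that $1/\eps$ is an integer. Define, in this order,
\begin{equation}\label{eq:constants}
b=\frac{k2^k}{\eps^2},\qquad D=\frac1{\eps^2},\qquad q=\frac{8\cdot9^D}{\eps^4},\qquad d=\frac q{\eps^2},\qquad n=bd,\qquad
\tau=\Big(\frac{\eps^4}{20\,qD\,9^{nD}}\Big)^2 .
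\end{equation}
None of these constants depends on $R$. The error $\gamma\le\eps$ of the unique game is chosen last, and is sufficiently small in terms of them. The payoff function enters the reduction through the following distribution.

\begin{lemma}\label{lem:gadget}
There is a distribution $\calD$, with rational probabilities, on tuples $(y_1,\dots,y_k)$ of strings in $\{0,1\}^b$ such that each $y_j$ is uniform and $\Pr\{f(y_1,\dots,y_k)=1\}\ge1-k\eps$.
\end{lemma}

\noindent\textbf{Reduction.}
Given a unique game, we create a variable $(v,x)$ for each $v\in V$ and $x\in\{0,1\}^{R\times n}$. We divide the $n$ columns of $x$ into $d$ consecutive \emph{blocks} of $b$ columns each.

\begin{tcolorbox}
A random constraint is drawn as follows.
\begin{enumerate}
\item Pick a random $u$, and $k$ independent random edges $e_j=(u,v_j)$ at $u$.
\item Pick a uniform $t\in[d]$ and draw matrices $x^1,\dots,x^k$:
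\begin{itemize}
\item the blocks before $t$ are uniform and are the same in all $k$ matrices;
\item in block $t$, independently for each row, the $k$ strings are drawn from $\calD$;
\item the blocks after $t$ are uniform and independent.
\end{itemize}
\item Take independent noisy copies $\tilde x^1,\dots,\tilde x^k$ of these matrices.
\item Output the tuple $\big((v_1,\pi_{e_1}\tilde x^1),\dots,(v_k,\pi_{e_k}\tilde x^k)\big)$.
\end{enumerate}
\end{tcolorbox}

For fixed $R$, this distribution can be written down in polynomial time. Note that each $x^j$ on its own is uniform and independent of $(u,t)$. For now we allow tuples with a repeated variable, which have payoff $0$, and we remove them at the end.

\medskip
\noindent\textbf{Completeness.}
Suppose that $\lambda$ has value at least $1-\gamma$. Let $\varphi(v,x)$ be the string $x_{\lambda(v)}$ followed by a binary name of $(v,x)$ of fixed length. The names make $\varphi$ injective. With probability at least $1-3k\eps$, three events occur together: $\lambda$ satisfies $e_1,\dots,e_k$; the noise spares row $\lambda(u)$ in all $k$ matrices; and the sample $(y_1,\dots,y_k)\sim\calD$ used in that row has payoff $1$. In this case the $j$-th leaf begins with $x^j_{\lambda(u)}$. So it consists of a prefix common to all $j$, then $y_j$, then a suffix, and the constraint has payoff $1$. The value of $\varphi$ is therefore at least $1-3k\eps$.

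\medskip
\noindent\textbf{Soundness.}
Suppose that the game has value at most $\gamma$, and fix any solution $\varphi$. For $u\in U$ and an interval $I$ of its tree, let
\[
g_{u,I}(x)=\Pr\{\varphi(v,\pi_ex)\in I\},\qquad\text{where $e=(u,v)$ is a random edge at $u$.}
\]
Call $u$ \emph{good} if $\Inf_i(g_{u,I})\le\tau$ for all rows $i$ and all intervals $I$.

\begin{lemma}\label{lem:decode}
If $\gamma$ is sufficiently small, then a random $u$ is good with probability at least $1-\eps$.
\end{lemma}

Fix $u$, and consider the random leaf $\varphi(v,\pi_e\tilde x)$, where $x$ is uniform, $\tilde x$ is a noisy copy of $x$, and $e=(u,v)$ is a random edge at $u$. For $0\le t\le d$, let $\nu_t[x]$ be the distribution of this leaf conditioned on the first $t$ blocks of $x$.

\begin{lemma}\label{lem:martingale}
If $u$ is good, then $\E\,\dist(\nu_t[x],\nu_{t-1}[x])\le9\eps$ for independent uniform $x$ and $t\in[d]$.
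\end{lemma}

\begin{lemma}\label{lem:intervals}
For all distributions $\nu,\nu_1,\dots,\nu_k$ on the leaves of a tree,
\[
f(\nu_1,\dots,\nu_k)\le f(\nu,\dots,\nu)+5k\sum_{j=1}^k\dist(\nu_j,\nu).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Draw a random constraint, and condition on $u$, on $t$, and on the first $t$ blocks of $x^1,\dots,x^k$. The $j$-th leaf still depends on the edge $e_j$, the later blocks of $x^j$, and the noise applied to $x^j$. These choices are independent for different $j$. Hence the $k$ leaves are independent, with distributions $\nu_t[x^1],\dots,\nu_t[x^k]$.

The matrices agree on their first $t-1$ blocks, so $\nu=\nu_{t-1}[x^j]$ does not depend on $j$. By Lemma~\ref{lem:intervals} and Claim~\ref{clm:iid}, the conditional expected payoff is
\[
f\big(\nu_t[x^1],\dots,\nu_t[x^k]\big)\le\alpha(f)+5k\sum_{j=1}^k\dist\big(\nu_t[x^j],\nu_{t-1}[x^j]\big).
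\]
Each $x^j$ is uniform and independent of $(u,t)$. So for good $u$, each term of the sum has expectation at most $9\eps$, by Lemma~\ref{lem:martingale}. Together with Lemma~\ref{lem:decode}, this shows that $\varphi$ has value at most $\alpha(f)+45k^2\eps+\eps$.

Finally, we remove the tuples with a repeated variable. Given everything except the noise applied to $x^j$, the matrix $\tilde x^j$ takes any one value with probability at most $(1-\eps/2)^R$. These tuples therefore have total weight at most $k^2(1-\eps/2)^{1/\gamma}$, which is at most $\eps$ for small $\gamma$. Deleting them and rescaling multiplies all values by a factor between $1$ and $1/(1-\eps)$. Taking $\eps$ small enough in terms of $\delta$ and $k$ proves the theorem.
\end{proof}

\section{Proofs of the Four Lemmas}\label{sec:proofs}

\subsection{A Satisfying Tuple Can Have Uniform Marginals}

We hide a satisfying tuple at a random place in a long random string.

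\begin{proof}[Proof of Lemma~\ref{lem:gadget}]
A pattern with $k$ leaves has depth less than $k$, so there are words $a_1,\dots,a_k\in\{0,1\}^k$ with $f(a_1,\dots,a_k)=1$. View a string in $\{0,1\}^b$ as a sequence of $m=2^k/\eps^2$ words of length $k$. Pick a uniform string $z$ and a uniform $s\in[m]$, and let $z_j$ be $z$ with its $s$-th word replaced by $a_j$. Then $f(z_1,\dots,z_k)=1$ always.

Let $B_j(y)$ be the number of words of $y$ that equal $a_j$. Then $\Pr\{z_j=y\}=2^{-b}\cdot2^kB_j(y)/m$. For uniform $y$, the count $B_j(y)$ is binomial with parameters $m$ and $2^{-k}$, so $2^kB_j(y)/m$ has mean $1$ and variance at most $2^k/m=\eps^2$. The total variation distance of $z_j$ from uniform is thus $\frac12\E|2^kB_j(y)/m-1|\le\eps$. Using an optimal coupling for each $j$, we turn $z_j$ into an exactly uniform string $y_j$ with $\Pr\{y_j\ne z_j\}\le\eps$. The couplings can be taken rational, and a union bound finishes the proof.
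\end{proof}

\subsection{Payoffs See Only Intervals}

\begin{proof}[Proof of Lemma~\ref{lem:intervals}]
Fix all arguments of $f$ but one. We show that the leaves can be partitioned into at most $5k$ intervals, on each of which $f$ is a constant function of the free argument. Changing the distribution of that argument from $\nu_j$ to $\nu$ then changes the expected payoff by at most $5k\dist(\nu_j,\nu)$. The lemma follows by making this change for $j=1,\dots,k$ in turn, each time averaging over the other arguments.

If two of the $k-1$ fixed leaves coincide, then $f$ is identically $0$. Otherwise, \emph{mark} the $2k-3$ nodes of their pattern. For a marked node $w$, let $w'$ be its highest ancestor, possibly $w$ itself, that has the same fixed leaves below it as $w$. The leaves below $w'$ but not below $w$ form two possibly empty intervals, one on each side of the subtree of $w$. Every leaf of the left interval enters the pattern in the same way, as a new left sibling of $w$. Every leaf of the right interval enters as a new right sibling of $w$. So $f$ is constant on each of the two.

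Each leaf $l$ that is not fixed lies in exactly one of these intervals. Indeed, let $z$ be the lowest ancestor of $l$ that has a fixed leaf below it. Then $l$ lies under one child of $z$, and all fixed leaves below $z$ lie under the other. Their lowest common ancestor is the unique marked $w$ for which $l$ is below $w'$ but not below $w$. Adding the fixed leaves as singletons, we obtain a partition into at most $2(2k-3)+(k-1)<5k$ intervals.
\end{proof}

\subsection{A Random Block Barely Moves the Leaf}

We begin with the fourth moment estimate. Its main term does not depend on the row length $n$. This is what allows us to choose $q$ before $d$ in~\eqref{eq:constants}.

\begin{claim}\label{clm:fourth}
Let $p:\{0,1\}^{R\times n}\to\mathbb R$ have degree at most $D$. If $\E p^2\le1$ and $\Inf_i(p)\le\tau$ for all $i$, then
\[
\E p^4\le9^D(\E p^2)^2+10D\,9^{nD}\sqrt\tau .
\]
\end{claim}
\begin{proof}
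Let $X_i$ be the vector of the $2^n-1$ nonconstant characters of row $i$. The Fourier expansion expresses $p$ as a polynomial in $X_1,\dots,X_R$. Each monomial has at most $D$ factors, and at most one from each $X_i$. For $i=1,\dots,R$ in turn, replace $X_i$ by a vector $Y_i$ of independent uniform signs. At every stage, the monomials are distinct products of at most $nD$ independent signs, so they are orthonormal. After the last stage they are products of at most $D$ signs, and Lemma~\ref{lem:bonami} bounds the fourth moment by $9^D(\E p^2)^2$.

At step $i$, write the polynomial as $A+H$, where $H$ collects the monomials that involve the $i$-th vector. Then $H$ is linear in that vector and $A$ does not depend on it. Both $X_i$ and $Y_i$ have mean zero and identity covariance, so the step preserves $\E[A^4+4A^3H+6A^2H^2]$. Both before and after the step, $\E A^2\le1$ and $\E H^2=\Inf_i(p)\le1$. H\"older's inequality and Lemma~\ref{lem:bonami} bound the remaining terms:
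\[
\big|\E[4AH^3+H^4]\big|\le4(\E A^4)^{1/4}(\E H^4)^{3/4}+\E H^4\le5\cdot9^{nD}\Inf_i(p)^{3/2}.
\]
So step $i$ changes the fourth moment by at most $10\cdot9^{nD}\sqrt\tau\,\Inf_i(p)$. Now use $\sum_i\Inf_i(p)\le D$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:martingale}]
The distribution $\nu_0=\nu_0[x]$ does not depend on $x$. Since $\varphi$ is injective, it gives each leaf mass at most $2^{-nR}\le1/q$. Cut the sequence of leaves just after its cumulative mass first reaches $1/q,2/q,\dots,(q-1)/q$. This gives intervals $I_1,\dots,I_q$ with $\nu_0(I_c)\le2/q$. Let $g_c=g_{u,I_c}$, and consider the probability vectors
\[
M_t=\big(\nu_t[x](I_1),\dots,\nu_t[x](I_q)\big),\qquad t=0,\dots,d.
\]
They form a martingale that ends at $M_d=(Ng_1(x),\dots,Ng_q(x))$. Every interval consists of some whole intervals $I_c$ and parts of at most two others. Therefore,
\begin{equation}\label{eq:split}
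\dist(\nu_t[x],\nu_{t-1}[x])\le\|M_t-M_{t-1}\|_1+2\|M_t\|_\infty+2\|M_{t-1}\|_\infty .
\end{equation}

\noindent\textbf{The steps are short.}
Martingale increments are orthogonal, so $\sum_t\E\|M_t-M_{t-1}\|_2^2\le\E\|M_d\|_2^2\le1$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:steps}
\E_{t,x}\|M_t-M_{t-1}\|_1\le\sqrt{q/d}=\eps .
\end{equation}

\noindent\textbf{No interval $I_c$ becomes heavy.}
Write $Ng_c=p_c+p'_c$, where $p_c$ is the part of degree at most $D$. We have $\E g_c^2\le\E g_c=\nu_0(I_c)$. The noise damps the high degrees, so
\[
\sum_c\E(p_c')^2\le(1-\eps)^{2D}\sum_c\nu_0(I_c)\le e^{-2/\eps}\le\eps^2 .
\]
Also $\E p_c^2\le2/q$, and $\Inf_i(p_c)\le\Inf_i(g_c)\le\tau$ because $u$ is good. By Claim~\ref{clm:fourth} and~\eqref{eq:constants},
\[
\sum_c\E p_c^4\le\frac{4\cdot9^D}{q}+10\,qD\,9^{nD}\sqrt\tau=\eps^4 .
\]
Jensen's inequality now gives, for every $t$,
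\begin{equation}\label{eq:heavy}
\E\|M_t\|_\infty\le\E\|M_d\|_\infty\le\Big(\sum_c\E p_c^4\Big)^{1/4}+\Big(\sum_c\E(p'_c)^2\Big)^{1/2}\le2\eps .
\end{equation}
Substituting \eqref{eq:steps} and \eqref{eq:heavy} into \eqref{eq:split} yields the bound $9\eps$.
\end{proof}

\subsection{Influential Rows Give a Labeling of the Game}

\begin{proof}[Proof of Lemma~\ref{lem:decode}]
For $v\in V$ and a nonempty interval $I$, let $h_{v,I}(x)$ be the indicator of $\varphi(v,x)\in I$. Give $v$ the list
\[
L_v=\{i:\ \Inf_i(h_{v,I})\ge\tau/2\text{ for some interval }I\}.
\]

\noindent\textbf{The lists are short.}
Fix $v$. For each $I$, take the probabilities that $\varphi(v,x)$ lies to the left of $I$ and to the right of $I$, and round them down to multiples of $\tau/16$. The resulting pair is the \emph{type} of $I$. There are at most $(17/\tau)^2$ types, and we choose one interval $J$ of each type that occurs. The sets of leaves to the left of two intervals are nested, and so are the sets to their right. Hence $\E(h_{v,I}-h_{v,J})^2\le\tau/8$ when $I$ has the type of $J$. If moreover $\Inf_i(h_{v,I})\ge\tau/2$, then
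\[
\sqrt{\Inf_i(h_{v,J})}\ge\sqrt{\tau/2}-\sqrt{\tau/8}=\sqrt{\tau/8}.
\]
For each $J$, at most $8D/\tau$ rows satisfy this inequality. Thus $|L_v|\le\ell$, where $\ell=(17/\tau)^2\cdot8D/\tau$.

\medskip
\noindent\textbf{The labeling.}
Suppose that $u$ is not good, and choose $i$ and $I$ with $\Inf_i(g_{u,I})>\tau$. We have $g_{u,I}(x)=\E_e\,h_{v,I}(\pi_ex)$ for a random edge $e=(u,v)$ at $u$. By convexity, $\E_e\Inf_{\pi_e(i)}(h_{v,I})>\tau$. These influences are at most $1$, so $\pi_e(i)\in L_v$ with probability at least $\tau/2$. Give $u$ the label $i$.

Give each $v$ with a nonempty list a uniformly random label from $L_v$, and label the remaining vertices arbitrarily. This labeling has expected value at least $\Pr\{u\text{ is not good}\}\cdot\tau/(2\ell)$. The game has value at most $\gamma$, so the lemma holds whenever $\gamma\le\eps\tau/(2\ell)$.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

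\section{Generalizations}\label{sec:general}

\subsection{Several Payoff Functions}

Suppose that each constraint uses one of the payoff functions $f_1,\dots,f_s$. The random assignment may adapt its bias to the total weights $\mu_1,\dots,\mu_s$ of the different kinds of constraints, so its threshold is $\inf_\mu\sup_\rho\sum_i\mu_i\alpha_\rho(f_i)$. As \citet{CM23} observe, this case reduces to that of one function. Choose a rational probability vector $\mu$ that nearly attains the infimum, and let $f=\sum_i\mu_if_i$, with the $f_i$ applied to disjoint groups of arguments. This is a phylogenetic payoff function. Its maximum is $1$, since the groups can be placed in disjoint subtrees, and $\alpha_\rho(f)=\sum_i\mu_i\alpha_\rho(f_i)$. Apply Theorem~\ref{thm:main} to $f$, and split each constraint into its $s$ weighted parts.

\subsection{Trees of Higher Arity}\label{sec:arity}

Now let every node have at most $r$ children, which occupy distinct positions in $[r]$. We allow a pattern to record the position of each branch at each of its internal nodes. Payoffs that see only the left-to-right order of the branches are a special case. A biased random assignment follows digits in base $r$, and Claim~\ref{clm:iid} holds with the same proof. We show that Theorem~\ref{thm:main} holds as well.

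For completeness, fix an injection $\{0,1\}^k\to[r]^k$ whose image contains $k$ leaves of payoff $1$. We read binary strings through it, $k$ bits at a time, as leaves of a complete $r$-ary tree. Lemma~\ref{lem:gadget}, the reduction and the completeness argument are then unchanged.

For soundness, each ordering of the $r$ positions induces a left-to-right order of the leaves. A \emph{box} is an intersection of $r!$ intervals, one from each of these orders. We define $\dist$ using boxes, and we define good vertices using the intervals of all $r!$ orders. The three remaining lemmas change only in their constants.

\begin{itemize}
\item \emph{Lemma~\ref{lem:intervals}.} A leaf that is not fixed is of one of two kinds. It may lie under a child of a marked node, where that child has no fixed leaf below it; the leaves under one such child form a box. Otherwise it branches off the path from some $w'$ to $w$, at a node where the path takes position $a$ and the leaf takes position $a'$. For given $w,a,a'$, these are exactly the leaves below $w'$ that are to the left of the subtree of $w$ in each order where $a'$ precedes $a$, and to its right in each other order. So they too form a box. Including the fixed leaves, we get a partition into at most $2kr^2$ boxes on which $f$ is constant. The factor $5k$ becomes $2kr^2$.

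\item \emph{Lemma~\ref{lem:martingale}.} Cut each order into $q$ intervals as before. The common refinement has at most $q^{r!}$ cells. Every box consists of whole cells and a remainder covered by $2\cdot r!$ of these intervals. Take $d=q^{r!}/\eps^2$ in~\eqref{eq:constants}. Apply~\eqref{eq:steps} to the vector of cell masses, and~\eqref{eq:heavy} to each order separately. The bound $9\eps$ becomes $(1+8\cdot r!)\eps$.

\item \emph{Lemma~\ref{lem:decode}.} Let $L_v$ be the union of the lists for the $r!$ orders. Its size is at most $r!\,\ell$.
\end{itemize}
The proof in Section~\ref{sec:reduction} now applies as written.

\section{Conclusion}

A phylogenetic payoff depends on the topology of the tree, but as a function of any one leaf it is constant on a few intervals. This let us analyze an arbitrary tree through the order of its leaves, without compressing it and without passing through an ordering CSP. The proof also shows where the bias in the optimal random assignment comes from: it is the distribution of a queried leaf, conditioned on the prefix that all the queries share.

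\begin{thebibliography}{99}

\bibitem[Aho et~al.(1981)Aho, Sagiv, Szymanski, and Ullman]{ASSU81}
A.~V. Aho, Y.~Sagiv, T.~G. Szymanski, and J.~D. Ullman.
Inferring a tree from lowest common ancestors with an application to the optimization of relational expressions.
\emph{SIAM J. Comput.}, 10(3):405--421, 1981.

\bibitem[Arvanitakis et~al.(2026)Arvanitakis, Chatziafratis, Luo, and Makarychev]{ACLM26}
D.~Arvanitakis, V.~Chatziafratis, Y.~Luo, and K.~Makarychev.
Strong refutation of ordering, phylogenetic, and ordinary CSPs, and new satisfiability and refutation thresholds for triplet and quartet reconstruction.
arXiv:2607.13817, 2026.

\bibitem[Austrin et~al.(2015)Austrin, Manokaran, and Wenner]{AMW15}
P.~Austrin, R.~Manokaran, and C.~Wenner.
On the NP-hardness of approximating ordering-constraint satisfaction problems.
\emph{Theory of Computing}, 11(10):257--283, 2015.

\bibitem[Bonami(1970)]{Bonami70}
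A.~Bonami.
\'Etude des coefficients de Fourier des fonctions de $L^p(G)$.
\emph{Ann. Inst. Fourier}, 20(2):335--402, 1970.

\bibitem[Charikar et~al.(2007)Charikar, Makarychev, and Makarychev]{CMM07}
M.~Charikar, K.~Makarychev, and Y.~Makarychev.
On the advantage over random for maximum acyclic subgraph.
In \emph{FOCS}, 2007.

\bibitem[Chatziafratis and Makarychev(2023)]{CM23}
V.~Chatziafratis and K.~Makarychev.
Triplet reconstruction and all other phylogenetic CSPs are approximation resistant.
In \emph{FOCS}, pages 253--284, 2023. Section numbers refer to arXiv:2212.12765.

\bibitem[Chatziafratis et~al.(2021)Chatziafratis, Mahdian, and Ahmadian]{CMA21}
V.~Chatziafratis, M.~Mahdian, and S.~Ahmadian.
Maximizing agreements for ranking, clustering and hierarchical clustering via MAX-CUT.
arXiv:2102.11548, 2021.

\bibitem[Guruswami and Lee(2016)]{GL16}
V.~Guruswami and E.~Lee.
Simple proof of hardness of feedback vertex set.
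\emph{Theory of Computing}, 12(6):1--11, 2016.

\bibitem[Guruswami et~al.(2008)Guruswami, Manokaran, and Raghavendra]{GMR08}
V.~Guruswami, R.~Manokaran, and P.~Raghavendra.
Beating the random ordering is hard: Inapproximability of maximum acyclic subgraph.
In \emph{FOCS}, pages 573--582, 2008.

\bibitem[Guruswami et~al.(2011)Guruswami, H{\aa}stad, Manokaran, Raghavendra, and Charikar]{GHMRC11}
V.~Guruswami, J.~H{\aa}stad, R.~Manokaran, P.~Raghavendra, and M.~Charikar.
Beating the random ordering is hard: Every ordering CSP is approximation resistant.
\emph{SIAM J. Comput.}, 40(3):878--914, 2011.

\bibitem[Keevash et~al.(2019)Keevash, Lifshitz, Long, and Minzer]{KLLM19}
P.~Keevash, N.~Lifshitz, E.~Long, and D.~Minzer.
Hypercontractivity for global functions and sharp thresholds.
arXiv:1906.05568, 2019.

\bibitem[Khot(2002)]{Khot02}
S.~Khot.
On the power of unique 2-prover 1-round games.
In \emph{STOC}, pages 767--775, 2002.

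\bibitem[Khot et~al.(2007)Khot, Kindler, Mossel, and O'Donnell]{KKMO07}
S.~Khot, G.~Kindler, E.~Mossel, and R.~O'Donnell.
Optimal inapproximability results for MAX-CUT and other 2-variable CSPs?
\emph{SIAM J. Comput.}, 37(1):319--357, 2007.

\bibitem[Lov\'asz and Szegedy(2006)]{LS06}
L.~Lov\'asz and B.~Szegedy.
Limits of dense graph sequences.
\emph{J. Combin. Theory Ser. B}, 96(6):933--957, 2006.

\bibitem[Mossel et~al.(2010)Mossel, O'Donnell, and Oleszkiewicz]{MOO10}
E.~Mossel, R.~O'Donnell, and K.~Oleszkiewicz.
Noise stability of functions with low influences: Invariance and optimality.
\emph{Ann. of Math.}, 171(1):295--341, 2010.

\bibitem[O'Donnell(2014)]{ODonnell14}
R.~O'Donnell.
\emph{Analysis of Boolean Functions}.
Cambridge University Press, 2014.

\bibitem[OpenAI(2026)]{OpenAI26}
OpenAI.
The Unique Games Theorem.
Preprint, \texttt{github.com/openai/math}, September 2026.

\bibitem[Raghavendra(2008)]{Rag08}
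P.~Raghavendra.
Optimal algorithms and inapproximability results for every CSP?
In \emph{STOC}, pages 245--254, 2008.

\bibitem[Svensson(2013)]{Sve13}
O.~Svensson.
Hardness of vertex deletion and project scheduling.
\emph{Theory of Computing}, 9(24):759--781, 2013.

\end{thebibliography}

\appendix
\section{Further Related Work}

\begin{itemize}
\item CSPs over Trees: \citet{ASSU81} showed how to decide in polynomial time whether a set of triplets is consistent. \citet*{CMA21} proved approximation resistance for forbidden triplets and conjectured it for all nontrivial CSPs on trees. \citet*{ACLM26} study the satisfiability and refutation of random instances.

\item Direct Tests for Ordering Problems: \citet{Sve13} and \citet{GL16} simplified the UG-hardness of directed Feedback Vertex Set, which was first obtained from the work of \citet{GMR08}. \citet*{AMW15} proved NP-hardness results for particular ordering CSPs. Their analysis also cuts an order into intervals of equal mass.

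\item Counting Lemmas: Lemma~\ref{lem:intervals} is analogous to the counting lemma for graph limits \citep{LS06}. There, too, pattern densities are shown to be continuous in a weak distance by exchanging one factor at a time.
\end{itemize}

\end{document}
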